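\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[]{Optimal spectral enclosures for real perturbations of the indefinite Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact region occupied by the non-real eigenvalues of $\sgn(x)(-\partial_x^2+V)$ when $V$ ranges over a ball of real $L^1$-potentials. We solve the same problem when only the negative part $V_-$ is constrained. As consequences we obtain $|\la|\le\frac12\|V\|_1^2$ and $|\Im\la|\le\frac12\coth^2(\pi/2)\|V_-\|_1^2$, as well as a bound for $|\la|$ in terms of $\|V_-\|_1$, all with best possible constants. We also prove Lieb--Thirring inequalities for the moduli of the non-real eigenvalues, including the critical exponent.
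\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Abramov, Aslanyan and Davies \cite{AAD} showed that the eigenvalues of a one-dimensional Schr\"odinger operator with a complex potential are confined by the $L^1$-norm of the potential. This paper concerns the corresponding question for
\begin{equation*}
H_V:=\sgn(x)(-\partial_x^2+V)\qquad\text{in}\qquad L^2(\R),
\end{equation*}
which may have non-real eigenvalues even if $V$ is real. Explicit bounds for bounded real potentials were found in \cite{BPT}, and for wider classes in \cite{BST19,Phi}. For real $V\in L^1(\R)$, with $V_\pm:=\max\{\pm V,0\}$, Behrndt, Schmitz and Trunk \cite{BST18} proved that every non-real eigenvalue obeys
\begin{equation}\label{BST}
|\la|\le\|V\|_1^2,\qquad |\Im\la|\le 24\sqrt3\,\|V_-\|_1^2,\qquad |\la|\le(24\sqrt3+18)\|V_-\|_1^2 .
\end{equation}
Cuenin and Ibrogimov \cite[Theorem~1]{CI} improved the first inequality to
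\begin{equation}\label{CI}
\sqrt2\,|\la|\le\sqrt{|\la|+|\Re\la|}\,\|V\|_1 ,
\end{equation}
and showed that \eqref{CI} is valid and optimal for \emph{complex} potentials. To our knowledge, \eqref{CI} and the last two inequalities in \eqref{BST} are also the best available $L^1$-bounds for real potentials. Our aim is to replace them by the exact enclosures.

From now on $V$ is real-valued. With $\la\in\C\setminus\R$ we associate the numbers
\begin{equation}\label{abk}
a:=\sqrt{\tfrac12(|\la|-|\Re\la|)},\qquad b:=\sqrt{\tfrac12(|\la|+|\Re\la|)},\qquad k:=a+ib,\qquad t:=\frac ba\ge1,
\end{equation}
so that \eqref{CI} reads $\|V\|_1\ge|\la|/b$. Let
\begin{equation}\label{defQ}
Q(\la):=2(b-a\tan\psi),\qquad\text{where}\quad e^{t\psi}=t\cos\psi-\sin\psi,\quad 0\le\psi<\frac\pi2 .
\end{equation}
By monotonicity there is exactly one such $\psi$.

\begin{Theorem}\label{thm1}
If $V\in L^1(\R)$, then every non-real eigenvalue $\la$ of $H_V$ satisfies
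\begin{equation*}
Q(\la)\le\|V\|_1 .
\end{equation*}
Conversely, for every $\la\in\C\setminus\R$ and $q>Q(\la)$ there is a real $V\in L^\infty_c(\R)$ with $\|V\|_1<q$ such that $\la$ is an eigenvalue of $H_V$.
\end{Theorem}

\begin{Corollary}\label{cor1}
If $V\in L^1(\R)$, then every non-real eigenvalue $\la$ of $H_V$ satisfies
\[
|\la|\le\tfrac12\|V\|_1^2 .
\]
The constant is best possible, even if $|\la|$ is replaced by $|\Im\la|$.
\end{Corollary}

\begin{Remark}
\begin{enumerate}[\upshape(i)]
\item Theorem~\ref{thm1} is strictly stronger than \eqref{CI} at every point off the imaginary axis, because there $Q(\la)\ge\sqrt{2|\la|}>|\la|/b$. On that axis the two bounds agree.
\item Since $\psi\le t^{-1}\ln t$, we have $Q(\la)/\sqrt{|\la|}\to2$ as $t\to\infty$. The boundary of the enclosure therefore meets the real axis at $\pm\frac14\|V\|_1^2$, against $\pm\|V\|_1^2$ for \eqref{CI}. The constant $3\sqrt3/8$ in the bound for $|\Im\la|$ in \cite[Corollary~1]{CI} drops to $1/2$.
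\end{enumerate}
\end{Remark}

Our second result requires only local integrability of $V_+$. Define $\omega\in(0,\frac\pi4)$ by $\tan\omega=\tanh\frac{\pi}{2t}$, and let
\begin{equation}\label{defQm}
Q_-(\la):=\min\bigl\{\sigma>0:\ \sigma=k\tan(\omega-kx)+k\cot(ky)\ \text{ for some }x\ge0,\ y>0\bigr\}.
\end{equation}
The existence of the minimum is part of the theorem.

\begin{Theorem}\label{thm2}
If $V\in L^1_{\rm loc}(\R)$ and $V_-\in L^1(\R)$, then every non-real eigenvalue $\la$ of $H_V$ satisfies
\begin{equation*}
Q_-(\la)\le\|V_-\|_1 .
\end{equation*}
Conversely, for every $\la\in\C\setminus\R$ and $q>Q_-(\la)$ there is a real $V\in L^\infty_c(\R)$ with $\|V_-\|_1<q$ such that $\la$ is an eigenvalue of $H_V$.
\end{Theorem}

\begin{Corollary}\label{cor2}
Let $x_*\approx0.4973$ be the real solution of $x+e^x=\pi-1$. Under the hypotheses of Theorem~\ref{thm2}, every non-real eigenvalue satisfies
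\[
|\Im\la|\le\tfrac12\coth^2(\pi/2)\,\|V_-\|_1^2,\qquad |\la|\le\tfrac14(1+e^{-x_*})^2\,\|V_-\|_1^2 .
\]
Both constants are best possible.
\end{Corollary}

\begin{Remark}
\begin{enumerate}[\upshape(i)]
\item The two constants are approximately $0.594$ and $0.647$. Those in \eqref{BST} are approximately $41.6$ and $59.6$.
\item The extremal configuration for Theorem~\ref{thm1} is one attractive delta potential. For Theorem~\ref{thm2} it is an attractive delta potential between two Dirichlet walls. In particular, a positive part of $V$ can push eigenvalues out of the region available to non-positive potentials.
\end{enumerate}
\end{Remark}

The last result controls all non-real eigenvalues at once and covers $L^p$-potentials. For $\gamma\ge\frac12$, let $L_\gamma<\infty$ be the best constant in the inequality $\sum_j|E_j|^\gamma\le L_\gamma\int U^{\gamma+1/2}$ for the negative eigenvalues $E_j$ of $-\partial_x^2-U$, $U\ge0$; see \cite{LT,Wei}. By \cite{HLT}, $L_{1/2}=\frac12$.

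\begin{Theorem}\label{thm3}
Let $\gamma\ge\frac12$, $V\in L^1_{\rm loc}(\R)$ and $V_-\in L^{\gamma+1/2}(\R)$. Then the eigenvalues of $H_V$, repeated according to algebraic multiplicity, satisfy
\[
\sum_{\Im\la_j>0}|\la_j|^\gamma\le2^{\gamma+1/2}(8^\gamma+2^\gamma)L_\gamma\int_\R V_-^{\gamma+1/2}.
\]
In particular, $\sum_{\Im\la_j>0}|\la_j|^{1/2}\le3\sqrt2\,\|V_-\|_1$.
\end{Theorem}

For real potentials this strengthens the bound $\sum_j|\Im\la_j|\le C\|V\|_1^2$ of \cite[Theorem~7]{CI}. We do not claim that the constant in Theorem~\ref{thm3} is sharp, and we do not determine the exact enclosures in $L^p$ for $p>1$.

The proof of \eqref{CI} rests on the Birman--Schwinger principle and sees only $|V|$. We work instead with the Riccati equation for $u'/u$, in which a real potential acts as a horizontal control. The use of the Riccati equation as a control system for complex eigenvalues appears in the work of Karabash, Koch and Verbytskyi on resonances \cite{KKV}; see also \cite{Kar} for point masses as optimizers under $L^1$-constraints. Delta potentials serve as extremizers already in \cite{AAD,CI}. The cut-off used in the proof of Theorem~\ref{thm3} is taken from \cite{BST18}, which adapts \cite{QC}.

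In Section~\ref{S2} we define $H_V$ and reduce the problem to two half-lines. Section~\ref{S3} develops comparison principles for the Riccati equation, and Section~\ref{S4} turns them into bounds on Weyl functions. The main results are proved in Section~\ref{S5}.

\section{Definition of the operator and reduction to half-lines}\label{S2}

\noindent
Let $V\in L^1_{\rm loc}(\R)$ with $V_-\in L^p(\R)$ for some $p\in[1,\infty)$. The form
\[
\mathfrak t(u,v):=\int_\R u'\bar v'+Vu\bar v,\qquad u,v\in H^1(\R)\cap L^2(\R,V_+\,dx),
\]
is closed and bounded below. We write $T_V$ for the associated self-adjoint operator and put $H_V:=\sgn(\cdot)T_V$. Semiboundedness implies the limit point case at $\pm\infty$ \cite{Har}, so the eigenfunctions of $H_V$ are the non-zero $L^2$-solutions of $-u''+Vu=\la\sgn(x)u$.

Complex conjugation sends $\la$ to $\bar\la$. Replacing $V(x)$ by $V(-x)$ sends $\la$ to $-\la$, and replacing it by $\rho^2V(\rho x)$ sends $\la$ to $\rho^2\la$. For Theorems~\ref{thm1}, \ref{thm2} and their corollaries we may therefore assume that
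\[
\la=k^2=\mu+i\nu,\qquad k=a+ib=e^{i\theta},\qquad \mu=a^2-b^2,\qquad \nu=2ab,
\]
with $0<a\le b$, and we write $Q=Q(\la)$, $Q_-=Q_-(\la)$.

Let $u\in L^2(0,\infty)$ be a non-zero solution of $-u''+Vu=k^2u$. Since
\begin{equation}\label{current}
\Im(u'\bar u)(x)=\nu\int_x^\infty|u|^2>0,
\end{equation}
it has no zeros, and the Weyl function $m:=u'(0)/u(0)$ lies in the upper half-plane. Define the real-linear functional
\[
\ell(\xi+i\eta):=\xi-\frac\mu\nu\,\eta,\qquad\text{for which}\qquad\ell(k)=\frac1{2a},\quad\ell(ik)=-\frac1{2b}.
\]
A tilde will indicate the same objects for $\tilde k:=b+ia$ and $\tilde V(x):=V(-x)$. If $u$ is an eigenfunction of $H_V$, then $\overline{u(-x)}$ solves the half-line equation for $\tilde k$ and $\tilde V$. Hence $\tilde m=-\overline m$, and
\begin{equation}\label{match}
\ell(m)+\tilde\ell(\tilde m)=0 .
\end{equation}

The Weyl function of $V\mathbf 1_{[0,R]}$ lies in the Weyl disc of $V$ at $R$, so it tends to $m$ as $R\to\infty$. The bounds of Section~\ref{S4} pass to this limit, and it suffices to prove them when $V$ vanishes on $(R,\infty)$. In that case we set
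\[
w(s)=\xi(s)+i\eta(s):=\frac{u'(R-s)}{u(R-s)},\qquad W(s):=-V(R-s),\qquad 0\le s\le R .
\]
Then $\eta>0$ by \eqref{current}, and
\begin{equation}\label{ric}
\dot w=w^2+k^2+W,\qquad w(0)=ik=-b+ia,\qquad w(R)=m .
\end{equation}

\section{Comparison principles for the Riccati equation}\label{S3}

\noindent
So that the results apply to both $k$ and $\tilde k$, we allow arbitrary $a,b>0$ with $a^2+b^2=1$ in this section, unless stated otherwise.

\subsection{Barriers}
For a real $C^1$-function $\Xi$ on an interval $I\subset(0,\infty)$, let
\[
G_\Xi(\xi,\eta):=\xi^2-\eta^2+\mu-\Xi'(\eta)(2\xi\eta+\nu).
\]
This is unchanged if a constant is added to $\Xi$. We call $\Xi$ a \emph{barrier of width} $\sigma>0$ if
\begin{equation}\label{bar}
G_\Xi(\xi,\eta)\le0\qquad\text{for}\quad\Xi(\eta)\le\xi\le\Xi(\eta)+\sigma
\end{equation}
and all $\eta\in I$.

\begin{Lemma}\label{Lbar}
Let $\Xi$ be a barrier of width $\sigma$, let $w$ solve \eqref{ric}, and put $D:=\xi-\Xi(\eta)$.
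\begin{enumerate}[\upshape(i)]
\item If $\eta(s)\in I$ on $[s_0,R]$ and $q:=D(s_0)_++\int_{s_0}^RW_+<\sigma$, then $D(R)\le q$.
\item If $a\in I$ and $\Xi'(a)\ge\mu/\nu$, then $D(0)\le0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\dot D=G_\Xi+W$. Thus $\frac d{ds}D_+\le W_+$ almost everywhere as long as $D<\sigma$, which gives (i). The monic quadratic $G_\Xi(\cdot,a)$ has the roots $-b$ and $2a\Xi'(a)+b\ge a^2/b$. It is non-positive at $\Xi(a)$, so $\Xi(a)\ge-b$. This is (ii).
\end{proof}

Our barriers consist of straight lines and of arcs of the free flow.

\emph{Lines.} If $\Xi'(\eta)=\mu/\nu=\cot2\theta$, then
\begin{equation}\label{sector}
G_\Xi=\Bigl(\xi-\frac ab\eta\Bigr)\Bigl(\xi+\frac ba\eta\Bigr)\le0\quad\Longleftrightarrow\quad\xi+i\eta\in\mathcal S:=\Bigl\{\theta\le\arg w\le\theta+\frac\pi2\Bigr\}.
\end{equation}
The convex cone $\mathcal S$ contains the direction $k^2$ of the line. Consequently, if $\Xi'=\mu/\nu$ on $[\eta_1,\infty)$ and \eqref{bar} holds at $\eta_1$, then it holds for all $\eta\ge\eta_1$.

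\emph{Free arcs.} Along a solution of $\dot w=P:=w^2+k^2$ we have $\dot P=2wP$, so $\frac d{ds}\arg P=2\eta$. An arc on which $\eta>0$ and $\Im P>0$ is therefore a graph $\xi=\Xi(\eta)$ with $\Xi'=\cot\arg P$ and $\Xi''<0$. Its \emph{intercept}
\[
c(\eta):=\Xi(\eta)-\eta\,\Xi'(\eta)
\]
is increasing. One root of $G_\Xi(\cdot,\eta)$ is $\Xi(\eta)$ and the sum of the roots is $2\eta\Xi'(\eta)$. Hence, on the arc,
\begin{equation}\label{fact}
G_\Xi(\xi,\eta)=\bigl(\xi-\Xi(\eta)\bigr)\bigl(\xi-\Xi(\eta)+2c(\eta)\bigr).
\end{equation}

We need two kinds of arcs. The \emph{Dirichlet arc} is $w=-k\cot ks$, $0<s\le\frac\pi{2a}$. Here $w=-1/s+k^2s/3+O(s^3)$, and $\dot\eta=\nu$ whenever $\eta=0$, so $\eta>0$. Moreover $P=k^2/\sin^2ks$, and $\sin ks$ stays in the closed first quadrant and is real at $s=\frac\pi{2a}$. Thus $\arg P$ increases from $0$ to $2\theta$. The arc ends at $ik\tanh\frac{\pi b}{2a}$ and is the graph of a function $\Xi_\D$ on $(0,\eta_\D]$, with $\Xi_\D(0+)=-\infty$ and
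\[
\eta_\D:=a\tanh\frac{\pi b}{2a},\qquad\Xi_\D'(\eta_\D)=\frac\mu\nu,\qquad c_\D(\eta_\D)=-B_0,\qquad B_0:=\frac1{2b}\tanh\frac{\pi b}{2a}.
\]

For $\rho=\tan\omega\in(0,1]$, the second arc is $w=k\tan(\omega-kx)$, where $x=-s\ge0$, followed until it meets the real axis. Since $\Im(w/k)\le0$, we have $0<\arg w\le\theta$ and $\Im P\ge\nu$ as long as $\eta>0$. So the real axis is reached at a finite $x$. The arc is the graph of a function $\Xi_\rho>0$ on $(0,\rho b]$, with
\[
\Xi_\rho'(\rho b)=\frac\mu\nu,\qquad c_\rho(\rho b)=\ell(\rho k)=\frac\rho{2a}.
\]

We extend $\Xi_\D$ and $\Xi_\rho$ to $(0,\infty)$ by their tangent lines at the upper endpoints. The extensions are concave and $C^1$, with slope at least $\mu/\nu$. We shall use repeatedly that, for any concave function $\Xi$,
\begin{equation}\label{tangent}
\Xi(\eta)=C+\frac\mu\nu\eta\ \text{ for large }\eta\quad\Longrightarrow\quad\ell(\xi+i\eta)\le C+\xi-\Xi(\eta)\ \text{ everywhere}.
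\end{equation}

\subsection{Invariant discs}
Write $\zeta=X+iY:=w-ik$ and $q(s):=\int_0^s|W|$. Let $d\ge0$ be the hyperbolic distance from $w$ to $ik$, that is, $\cosh d=1+|\zeta|^2/(2a\eta)$. Part (ii) below is a form of the usual Pr\"ufer estimate.

\begin{Lemma}\label{Ldisc}
Let $w$ solve \eqref{ric}.
\begin{enumerate}[\upshape(i)]
\item If $\tau\in\R$, $\sigma>q(R)$ and $|n+2a\tau|\le2b$ for all $n\in[0,\sigma]$, then $X+\tau Y\le q$ on $[0,R]$.
\item We have $d\le q/a$, and in particular $\eta\ge ae^{-q/a}$, on $[0,R]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Equation \eqref{ric} reads $\dot\zeta=\zeta(\zeta+2ik)+W$. For $W=0$ it gives
\begin{equation}\label{free}
\tfrac d{ds}|\zeta|^2=2|\zeta|^2(X-2b),\qquad\dot Y=2XY+2aX-2bY .
\end{equation}

(i) Let $N$ be the Minkowski functional of the disc $|\zeta|^2+2\tau Y\le1$. It is convex, $N(\pm1)=1$, and $X+\tau Y\le N(\zeta)$. The level set $N=n>0$ is the circle $X^2+(Y+\tau n)^2=n^2(1+\tau^2)$. On this circle the free flow satisfies
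\[
\frac1{2n}\frac d{ds}\bigl(|\zeta|^2+2\tau nY\bigr)=(n+2a\tau)X+2b\tau(Y+\tau n)-2bn(1+\tau^2),
\]
where $n$ is held fixed. For $n\le\sigma$ the right side is non-positive by the Cauchy--Schwarz inequality. Since $|\partial_XN|\le1$, we get $\frac d{ds}N(\zeta)\le|W|$ almost everywhere as long as $N(\zeta)<\sigma$. Hence $N(\zeta)\le q$.

(ii) A direct calculation gives
\[
\frac d{ds}\frac{|\zeta|^2}\eta=-\frac{|\zeta|^2}\eta\Bigl(2b+\frac\nu\eta\Bigr)+\frac{2XW}\eta .
\]
Also $\cosh d=(X^2+\eta^2+a^2)/(2a\eta)\ge\sqrt{X^2+\eta^2}/\eta$, so $|X|/\eta\le\sinh d$. Therefore $\dot d\le|W|/a$. The last assertion follows from $\cosh d\ge\frac12(\eta/a+a/\eta)$.
\end{proof}

\subsection{The strength of a single delta potential}
Let $a\le b$. For $a/b\le\rho\le1$ define
\[
f(\rho):=\Xi_\rho(a)+b>0,
\]
so that the arc through $\rho k$ contains the point $ik+f(\rho)$. The roots of $G_{\Xi_\rho}(\cdot,a)$ are $-b$ and $\Xi_\rho(a)$, whence by \eqref{fact}
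\begin{equation}\label{fc}
f(\rho)=2c_\rho(a)\le\rho/a .
\end{equation}

\begin{Lemma}\label{Lf}
We have $f\le2b$ and $f(1)=Q\ge\sqrt2$. If $t\ge\sqrt3$, then moreover
\begin{equation}\label{fprop}
\rho f'(\rho)\le b\qquad\text{and}\qquad\cosh(Q/b)<1+t+t^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $\sigma=f(\rho)=2(b-a\tan\psi)$, where now $\psi\in(-\frac\pi2,\frac\pi2)$ depends on $\rho$. Along the arc $w=k\tan(\omega-kx)$ we have
\[
\frac{w+ik}{w-ik}=e^{-2bx}e^{i(\pi-2\omega+2ax)}.
\]
This quotient stays in the upper half-plane because $\Re(w/k)>0$, so $\pi-2\omega+2ax\in(0,\pi)$. At $w=ik+\sigma$ it equals $\frac{2a}{\sigma\cos\psi}e^{i(\pi/2+\psi)}$. With $\delta:=2ax\ge0$ we obtain
\begin{equation}\label{psidelta}
e^{t\delta}=\frac{\sigma\cos\psi}{2a}=t\cos\psi-\sin\psi,\qquad\psi-\delta=\frac\pi2-2\omega\ge0 .
\end{equation}
Thus $\psi\ge0$ and $f\le2b$. For $\rho=1$ we have $\psi=\delta$, which gives $f(1)=Q$. Next, $\Xi_1'(a)=-\tan\psi\le0$, so by concavity $X\le Q\le2b$ on the arc from $ik+Q$ to $k$. By \eqref{free}, $|\zeta|$ does not increase along it, and $Q\ge|k-ik|=\sqrt2$.

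Now let $t\ge\sqrt3$. Differentiating \eqref{psidelta} gives $d\omega/d\psi=-1/(b\sigma)$. Together with $d\sigma/d\psi=-2a/\cos^2\psi$ and $\rho\,d\omega/d\rho=\frac12\sin2\omega$, this yields
\[
\frac{\rho f'(\rho)}b=\frac{a\sigma\cos(\psi-\delta)}{\cos^2\psi}\le\frac{\sigma n}2(1+\delta\tan\psi),\qquad n:=\frac{2a}{\cos\psi}.
\]
We insert $t\delta=\ln(\sigma/n)\le\sigma/n-1$ and $t^{-1}\tan\psi=1-\sigma/(2b)$, and then $n\le2a(1+\tan\psi)=2a+2b-\sigma$. The result is
\[
\frac{\rho f'(\rho)}b\le\frac{\sigma^2(2b-\sigma+n)}{4b}\le\frac{\sigma^2(2b+a-\sigma)}{2b}\le\frac{2(2b+a)^3}{27b}\le\frac{4\cdot5^{3/2}}{27\sqrt3}<1 .
\]

It remains to prove the second inequality in \eqref{fprop}. If $t\ge\frac{12}5$, then $\cosh(Q/b)\le\cosh2<3.8<1+t+t^{-1}$. The inequality $e^{t/5}<t\cos\frac15-\sin\frac15$ holds at $t=\sqrt3$ and at $t=\frac{12}5$, hence in between by convexity. In that range the solution of \eqref{defQ} therefore satisfies $\psi>\frac15$. So $Q/b=2(1-t^{-1}\tan\psi)<\frac{11}6$, and $\cosh\frac{11}6<3.3<1+t+t^{-1}$.
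\end{proof}

\section{Bounds on the Weyl functions}\label{S4}

\noindent
We return to the normalization $a\le b$, so that $\mu\le0$, and put
\[
r:=\tanh\frac{\pi a}{2b},\qquad A_0:=\frac r{2a}.
\]
Note that $\tilde B_0=A_0$.

\subsection{Bounds in terms of the negative part}
First, $\eta_\D\le rb$, that is, $\tanh\frac{\pi t}2\le t\tanh\frac\pi{2t}$. For $t\le\frac54$ this holds because $x^{-1/2}\tanh x$ decreases on $[\frac54,\infty)$. For $t\ge\frac54$ the right side is at least $\frac54\tanh\frac{2\pi}5>1$. We may thus define
\[
Q_*:=\min_{0<\eta\le\eta_\D}\bigl(\Xi_r(\eta)-\Xi_\D(\eta)\bigr).
\]
The difference tends to $+\infty$ as $\eta\to0$. It is positive, since $\Xi_r>0$ and $\Xi_\D(\eta)\le-B_0+\eta\mu/\nu<0$. Its derivative at $\eta_\D$ is non-negative. Hence the minimum is attained at some $\eta_0$ with $\Xi_r'(\eta_0)=\Xi_\D'(\eta_0)$. The numbers $\Xi_r(\eta_0)$ and $\Xi_\D(\eta_0)$ are then the two roots of the same quadratic \eqref{fact}, so
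\begin{equation}\label{meet}
2c_r(\eta_0)=Q_*=-2c_\D(\eta_0),\qquad\text{and therefore}\qquad2B_0\le Q_*\le2A_0 .
\end{equation}

\begin{Proposition}\label{P1}
Let $q:=\int_0^\infty V_-$ and $\tilde q:=\int_{-\infty}^0V_-$.
\begin{enumerate}[\upshape(i)]
\item If $q<Q_*$, then $\ell(m)\le A_0-Q_*+q$.
\item If $\tilde q<2A_0$, then $\tilde\ell(\tilde m)\le-A_0+\tilde q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Let $\Xi:=\Xi_\D$ on $(0,\eta_0]$ and $\Xi:=\Xi_r-Q_*$ on $[\eta_0,\infty)$. This function is concave and $C^1$, with slope at least $\mu/\nu$. We claim that it is a barrier of width $Q_*$.

For $\eta\le\eta_0$, \eqref{fact} gives $G_\Xi\le0$ on $[\Xi_\D,\Xi_\D-2c_\D]$, and $-2c_\D\ge Q_*$ by \eqref{meet} and the monotonicity of the intercept. For $\eta_0\le\eta\le rb$ it gives $G_\Xi\le0$ on $[\Xi_r-2c_r,\Xi_r]$, and $2c_r\ge Q_*$. For $\eta\ge rb$ the claim follows from the observation after \eqref{sector}. Lemma~\ref{Lbar} now yields $D(R)\le q$, and we conclude by \eqref{tangent} with $C=A_0-Q_*$.

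(ii) For arbitrary $a,b>0$, the same reasoning shows that $\Xi_\D$ is a barrier of width $2B_0$, since $-c_\D\ge B_0$ on the arc. By Lemma~\ref{Lbar} and \eqref{tangent}, $\ell(m)\le-B_0+q$ whenever $q<2B_0$. Apply this to $\tilde k$ and $\tilde V$.
\end{proof}

\subsection{Bounds in terms of the full norm}

\begin{Proposition}\label{P2}
Let $q:=\int_0^\infty|V|$ and $\tilde q:=\int_{-\infty}^0|V|$.
\begin{enumerate}[\upshape(i)]
\item If $a/b\le\rho\le1$ and $q<f(\rho)$, then $\ell(m)\le\frac\rho{2a}-f(\rho)+q$.
\item If $t\le\sqrt3$ and $\tilde q<Q$, then $\tilde\ell(\tilde m)\le-\frac1{2a}+\tilde q$.
\item If $t\ge\sqrt3$ and $\tilde q<Q$, then $\tilde\ell(\tilde m)\le-\frac1{2a}e^{-p/b}+\tilde q-p$ for some $p\in[0,\tilde q]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) By \eqref{fact}, \eqref{fc} and the monotonicity of $c_\rho$, the function $\Xi:=\Xi_\rho-f(\rho)$ is a barrier of width $f(\rho)$ on $[a,\infty)$. It satisfies $\Xi(a)=-b$. Let $s_0$ be the last time at which $\eta\le a$. Since $q<2b$, Lemma~\ref{Ldisc}(i) with $\tau=0$ gives
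\[
\xi(s_0)+b\le\int_0^{s_0}|W| .
\]
If $s_0<R$, then $\eta(s_0)=a$ and the left side is $D(s_0)$. Lemma~\ref{Lbar}(i) gives $D(R)\le q$, and \eqref{tangent} applies. If $s_0=R$, then $\mu\le0$ implies $\ell(m)\le\ell(ik+q)=\ell(ik)+q$. Finally $\ell(ik)\le\frac\rho{2a}-f(\rho)$ by \eqref{tangent} at the point $ik$.

(ii) Apply Lemma~\ref{Ldisc}(i) to $\tilde k$, with $\tau=\mu/\nu$ and $\sigma=1/a$. Here $\tilde q<Q\le\sigma$ by \eqref{fc}. The remaining hypothesis is $|n+\mu/a|\le2a$ on $[0,1/a]$. At $n=1/a$ it is an equality, and at $n=0$ it is equivalent to $t\le\sqrt3$. Since $X+\tau Y=\tilde\ell(w)+\frac1{2a}$, the claim follows.

(iii) Let $w$ solve \eqref{ric} for $\tilde k$ and $\tilde V$. It starts at $i\tilde k$, on the left edge of the sector $\tilde{\mathcal S}=\{-\frac ab\eta\le\xi\le\frac ba\eta\}$. A point $\rho\tilde k$, $\rho>0$, of the right edge has hyperbolic distance $d$ from $i\tilde k$ given by
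\[
\cosh d=1+\frac{1+\rho^2}{2ab\rho}\ge1+t+t^{-1}.
\]
By Lemma~\ref{Ldisc}(ii) and \eqref{fprop}, the trajectory never reaches the right edge. Let $s_0$ be the last time at which $\xi\le-\frac ab\eta$, and let $p:=\int_0^{s_0}|W|$. Lemma~\ref{Ldisc}(ii) gives
\[
\tilde\ell(w(s_0))\le-\frac{\eta(s_0)}{2ab}\le-\frac{e^{-p/b}}{2a}.
\]
After time $s_0$ the trajectory lies in $\tilde{\mathcal S}$, where $\frac d{ds}\tilde\ell(w)\le W$ by \eqref{sector}. This proves (iii) for truncated potentials. For general $V$, take a subsequence of truncations along which $p$ converges.
\end{proof}

\section{Proofs of the main results}\label{S5}

\subsection{Proof of the bound in Theorem~\ref{thm1}}
Suppose that $\la$ is an eigenvalue and that $\|V\|_1=q+\tilde q<Q$. If $t\le\sqrt3$, we add the inequalities of Proposition~\ref{P2}(i), with $\rho=1$, and (ii). By \eqref{match} we get $0\le-Q+q+\tilde q$, a contradiction.

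Let $t\ge\sqrt3$. Take $p$ from Proposition~\ref{P2}(iii), and put $\rho_0:=e^{-p/b}$ and $\rho:=\max\{\rho_0,a/b\}$. Then
\[
q+\tilde q-p\ge f(\rho)-\frac{\rho-\rho_0}{2a}.
\]
Indeed, this is trivial if $q\ge f(\rho)$, and otherwise it follows from \eqref{match} and Proposition~\ref{P2}(i), (iii). If $\rho\ne\rho_0$, then $\rho=a/b$ and
\[
b\ln\frac\rho{\rho_0}\ge\frac{b^2}a(\rho-\rho_0)\ge\frac{\rho-\rho_0}{2a}.
\]
Since $p=-b\ln\rho_0$, in all cases $q+\tilde q\ge f(\rho)-b\ln\rho$. By \eqref{fprop} the right side is non-increasing in $\rho$, so it is at least $f(1)=Q$. This is again a contradiction. \qed

\subsection{Proof of the bound in Theorem~\ref{thm2}}
Suppose that $\la$ is an eigenvalue and that $\|V_-\|_1=q+\tilde q<Q_*$. By \eqref{meet}, both parts of Proposition~\ref{P1} apply. Their sum contradicts \eqref{match}. Hence $\|V_-\|_1\ge Q_*$. The identity $Q_*=Q_-$ is proved in the next subsection. \qed

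\subsection{Optimality of the bounds in Theorems~\ref{thm1} and \ref{thm2}}
Consider the equation
\begin{equation}\label{delta}
-u''-\sigma\delta_xu=k^2\sgn(\cdot)u,\qquad x\ge0,
\end{equation}
in two situations. In both, $u'/u$ jumps by $-\sigma$ at $x$.
\begin{enumerate}[\upshape(a)]
\item Let $\sigma=Q$ and $x=\psi/(2a)$, with $\psi$ from \eqref{defQ}. The solution equal to $e^{ks}$ for $s\le0$ has $u'/u=k\tan(\frac\pi4-ks)$ for $0<s<x$. By \eqref{psidelta}, this reaches $ik+Q$ at $s=x$. Thus $u'/u=ik$ for $s>x$, and $u\in L^2(\R)$.
\item Let $(\sigma,x,y)$ be as in \eqref{defQm}, and let $L:=\frac\pi{2b}$. The solution vanishing at $-L$ has $u'(0)/u(0)=k\coth kL=rk$. Hence $u'/u=k\tan(\omega-kx)-\sigma=-k\cot ky$ just to the right of $x$, and $u(x+y)=0$.
\end{enumerate}

We now pass to bounded potentials without moving the eigenvalue. In both cases $\Im(u'/u)>0$ on $(-L,0)$, so $\arg u$ is not constant there. Hence there are real $\phi_1,\phi_2\in C_c(-L,0)$ such that $\int\phi_1u^2$ and $\int\phi_2u^2$ are linearly independent over $\R$. For $\alpha\in\R^2$ let
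\[
V_{n,\alpha}:=-\sigma n\mathbf 1_{[x,x+1/n]}+\alpha_1\phi_1+\alpha_2\phi_2 .
\]
In case (b), we add $n$ times the indicator function of $[-L-1,-L]\cup[x+y,x+y+1]$.

Let $\Delta_n(\alpha)$ be the Wronskian of the two solutions for $V_{n,\alpha}$ that decay at $-\infty$ and at $+\infty$. In case (a) we normalize them as fixed exponentials near infinity. In case (b) we normalize them to have derivative $1$ at $-L$ and at $x+y$, respectively; their values at these points are then $O(n^{-1/2})$. It follows that $\Delta_n$ converges locally uniformly to the corresponding Wronskian $\Delta$ for \eqref{delta} with $\alpha_1\phi_1+\alpha_2\phi_2$ added to the potential. We have $\Delta(0)=0$, and variation of constants gives $\partial_{\alpha_j}\Delta(0)=C\int\phi_ju^2$ with $C\neq0$ independent of $j$. So $\Delta:\R^2\to\C$ is a local diffeomorphism at $0$. By the stability of the Brouwer degree, for large $n$ there are $\alpha_n\to0$ with $\Delta_n(\alpha_n)=0$. Then $\la$ is an eigenvalue for the potential $V_{n,\alpha_n}$.

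In case (a) we have $\|V_{n,\alpha_n}\|_1\to Q$, which completes the proof of Theorem~\ref{thm1}. In case (b) we have $\|(V_{n,\alpha_n})_-\|_1\to\sigma$. By the previous subsection, every $\sigma$ admissible in \eqref{defQm} therefore satisfies $\sigma\ge Q_*$. The number $Q_*$ is itself admissible, being the difference of a point of the arc through $rk$ and a point of the Dirichlet arc. Hence $Q_-=Q_*$, and Theorem~\ref{thm2} follows. \qed

\subsection{Proof of Corollary~\ref{cor1}}
By Lemma~\ref{Lf} and scaling, $Q(\la)^2\ge2|\la|$. Equality holds for purely imaginary $\la$, where $t=1$ and $\psi=0$. Now apply Theorem~\ref{thm1}. \qed

\subsection{Proof of Corollary~\ref{cor2}}
Put $T:=\tanh\frac\pi2$ and $Q_0:=2/(1+e^{-x_*})$, so that $2T^2\approx1.6823$ and $Q_0^2\approx1.5467$. By Theorem~\ref{thm2} we have to show that
\begin{equation}\label{two}
Q_-^2\ge2T^2\nu\qquad\text{and}\qquad Q_-\ge Q_0,
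\end{equation}
and that neither inequality can be improved. Since $\nu=2t/(1+t^2)$ and $\frac{80}{89}\cdot2T^2<Q_0^2<\frac{12}{13}\cdot2T^2$, the first inequality implies the second for $t\le\frac32$, and the second implies the first for $t\ge\frac85$. It suffices to prove the first for $t\le\frac85$ and the second for $t\ge\frac32$.

We parametrize the parts of the two arcs above height $\eta_0$ by $z:=\nu F-\mu$, where $F$ is the slope. On both arcs, $z$ runs through the same interval $[0,z_0]$. Write $A(z)$ for $c_r$ and $B(z)$ for $-c_\D$. On a free arc $dc/dF=-\eta$, and $G_\Xi(\Xi,\eta)=0$ means $c^2-z=\eta^2(1+F^2)$. With $\Pi(z):=\nu^2(1+F^2)=1+2\mu z+z^2$ we obtain
\begin{equation}\label{ode}
A'=-\sqrt{\frac{A^2-z}\Pi},\qquad B'=\sqrt{\frac{B^2-z}\Pi},\qquad A(0)=A_0,\quad B(0)=B_0 .
\end{equation}
By \eqref{meet}, $A(z_0)=B(z_0)=Q_-/2$. Also $A'=-\eta/\nu\ge-rb/\nu=-A_0$.

\medskip\noindent
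\textbf{Case} $1\le t\le\frac85$. Let $v:=\ln t$, $M:=T\sqrt{ab}$ and
\[
g(s):=\ln\tanh(\pi e^s/2)-\ln T-s/2 .
\]
We have to show that $Q_-/2\ge M$. Since $\nu=1/\cosh v$, we have $A_0/M=e^{g(-v)}\cosh v$ and $B_0/M=e^{g(v)}\cosh v$. Moreover $g(0)=0$ and $g'(0)=-\kappa$, where $\kappa:=\frac12-\frac\pi{\sinh\pi}\in(0,0.23)$. For $|s|\le v$ we have $x:=\pi e^s\ge1.9$, so
\[
-g''(s)=\frac{x(x\coth x-1)}{\sinh x}\le2.05\,x(1.05x-1)e^{-x}\le2.05\cdot0.34<0.7 .
\]
Using $\ln\cosh v\ge v^2/2-v^4/12\ge0.48v^2$ and putting $h:=\kappa v<0.11$, we find
\[
\ln(A_0/M)\ge h+0.13v^2\ge h+2h^2,\qquad\ln(B_0/M)\ge-h+0.13v^2\ge-h+2h^2 .
\]
If $z_0\le h$, then $Q_-/2\ge A_0(1-h)\ge A_0e^{-h-h^2}\ge M$. Suppose that $z_0>h$. On $[0,h]$ we have $\Pi\le1$, because $h\le2\tanh v=-2\mu$, and $B\ge B_0\ge\frac12$, because $T>b$. So $(\ln B)'\ge1-4z$ there, and $Q_-/2\ge B(h)\ge B_0e^{h-2h^2}\ge M$.

For $t=1$ we have $A_0=B_0$, so \eqref{meet} gives $Q_-=\sqrt2\,T$. The first inequality in \eqref{two} is thus sharp.

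\medskip\noindent
\textbf{Case} $t\ge\frac32$. We compare with the limit $t=\infty$ of \eqref{ode}, in which $\Pi=(1-z)^2$ and the initial values are $\frac\pi4$ and $\frac12$. The second equation is then solved by $\hat B(z)=(1+z)/2$. To solve the first, put
\[
\hat\xi:=\tanh x,\qquad\hat\eta:=\frac{\pi-2x-\sinh2x}{4\cosh^2x},\qquad z:=1-\frac{1-\hat\xi^2}{1+2\hat\xi\hat\eta},\qquad\hat A:=\hat\xi+(1-z)\hat\eta
\]
for $0\le x\le x_*/2$. Then $d\hat\eta/dx=-1-2\hat\xi\hat\eta$, and $\hat\eta$ decreases from $\frac\pi4$ to $\frac12$. It follows that $z$ increases from $0$ to $z_1:=\tanh(x_*/2)<\frac14$, that $d\hat A/dz=-\hat\eta$, and that $\hat A^2-z=(1-z)^2\hat\eta^2$. Hence $\hat A$ is the required solution, and $\hat A(z_1)=\hat B(z_1)=Q_0/2$. On $[0,z_1]$ we have $\hat A\ge\hat B$, so the equations give $(\ln\hat A\hat B)'\le0$. Therefore
\begin{equation}\label{prod}
\hat A\hat B\ge Q_0^2/4\qquad\text{on }[0,z_1].
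\end{equation}

Let $\kappa_1:=1-\pi^2/12$ and $\beta:=(1-\kappa_1a^2)/b\ge1$. We claim that
\begin{equation}\label{comp}
A\ge\hat A/\beta\qquad\text{and}\qquad B\ge\beta\hat B\qquad\text{on }[0,\min\{z_0,z_1\}].
\end{equation}
The inequality $\tanh x\ge x/(1+x^2/3)$ gives $A_0\ge\pi/(4\beta)$. Since $\Pi\ge(1-z)^2$, we have $(\ln A)'\ge(\ln\hat A)'$ wherever $A\le\hat A$. This proves the first claim. For the second, let $\eps(z):=1+z-2bB(z)$, so that $0<\eps(0)\le2e^{-\pi t}$. Since $\Pi=(1+z)^2-4b^2z$, we have
\[
\eps'=1-\sqrt{1-\frac{\eps(2+2z-\eps)}\Pi}.
\]
Thus $\eps$ stays positive, and $\eps'\le2(1+z)\eps/(1-z)^2\le\frac{40}9\eps$ for $z\le\frac14$. Consequently, for $t\ge\frac32$,
\[
\frac{\eps(z)}{1+z}\le\frac45e^{10/9}\eps(0)\le5e^{-\pi t}\le\frac{\kappa_1}{1+t^2}=\kappa_1a^2 ,
\]
which is the second claim.

If $z_0\ge z_1$, then \eqref{comp} gives $Q_-\ge2B(z_1)\ge Q_0$. Otherwise \eqref{prod} and \eqref{comp} give $Q_-^2=4A(z_0)B(z_0)\ge Q_0^2$.

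Finally, let $t\to\infty$. For those $t$ with $z_0\ge z_1$ we have $Q_-\le2A(z_1)$, and $2A(z_1)\to Q_0$ by continuous dependence in \eqref{ode}. For the remaining $t$, the positivity of $\eps$ gives $Q_-=2B(z_0)\le(1+z_1)/b\to Q_0$. Hence $Q_-\to Q_0$, and the second inequality in \eqref{two} is sharp as well. \qed

\subsection{Proof of Theorem~\ref{thm3}}
Let $\mathcal N$ be a finite-dimensional $H_V$-invariant subspace of the domain of $H_V$ such that $H:=H_V|_{\mathcal N}$ has its spectrum in the open upper half-plane. We equip $\mathcal N$ with the $L^2$ inner product. It suffices to bound $\sum_j|\la_j(H)|^\gamma$.

The operator $J$ on $\mathcal N$ defined by the form $(\sgn(\cdot)u,v)$ satisfies $JH=H^*J$. The spectra of $H$ and $H^*$ are disjoint, so $J=0$. Hence $\mathfrak t(u,v)=(JHu,v)=0$ on $\mathcal N$, and
\begin{equation}\label{neutral}
\mathfrak q[u]:=\int V_-|u|^2=\int|u'|^2+V_+|u|^2,\qquad u\in\mathcal N .
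\end{equation}
Let $K>0$ be the operator of $\mathfrak q$ on $\mathcal N$, with eigenvalues $e_1\ge e_2\ge\cdots$. By \eqref{neutral}, $\|u'\|_2^2-2\mathfrak q[u]\le-\mathfrak q[u]$. The min-max principle shows that the $j$-th eigenvalue of $-\partial_x^2-2V_-$ is at most $-e_j$. Therefore
\begin{equation}\label{LTe}
\sum_je_j^\gamma\le2^{\gamma+1/2}L_\gamma\int V_-^{\gamma+1/2}.
\end{equation}
By \eqref{neutral} and the Cauchy--Schwarz inequality we also have
\begin{equation}\label{CS}
\int|u'||v'|+|V||u||v|\le2\,\mathfrak q[u]^{1/2}\mathfrak q[v]^{1/2},\qquad u,v\in\mathcal N .
\end{equation}

Let $S$ be the operator on $\mathcal N$ of the form $\int\sgn(x)(u'\bar v'+Vu\bar v)$. By \eqref{CS}, $S=K^{1/2}CK^{1/2}$ with $\|C\|\le2$. Horn's inequality \cite[Chapter~1]{Sim} gives $\prod_{j\le n}s_j(S)\le\prod_{j\le n}2e_j$ for the singular values and all $n$, and hence $\sum_js_j(S)^\gamma\le2^\gamma\sum_je_j^\gamma$. If $v(0)=0$, then $\sgn(\cdot)v$ lies in the form domain and $(Hu,v)=\mathfrak t(u,\sgn(\cdot)v)=(Su,v)$. So $H-S$ has rank at most one, and $s_{j+1}(H)\le s_j(S)$.

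It remains to bound $s_1(H)=\|H\|$. Let $\chi(x):=\max\{-1,\min\{1,x/h\}\}$ with $h:=\frac12e_1^{-1/2}$. For $u,v\in\mathcal N$,
\[
(Hu,v)=\mathfrak t(u,\chi v)+\int(1-|\chi|)(Hu)\bar v .
\]
Every $v\in\mathcal N$ satisfies $\|v'\|_2\le e_1^{1/2}\|v\|_2$ and $\|v\|_\infty^2\le\|v\|_2\|v'\|_2\le e_1^{1/2}\|v\|_2^2$. Using \eqref{CS} and $\int(1-|\chi|)=h$, we obtain
\[
\|H\|\le2e_1+h^{-1}e_1^{1/2}+he_1^{1/2}\|H\|=4e_1+\tfrac12\|H\| .
\]
Thus $\|H\|\le8e_1$. Weyl's inequality \cite[Chapter~1]{Sim} now yields
\[
\sum_j|\la_j(H)|^\gamma\le\sum_js_j(H)^\gamma\le(8^\gamma+2^\gamma)\sum_je_j^\gamma ,
\]
and \eqref{LTe} completes the proof. \qed

\end{document}
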